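\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Qst}[The]{Question}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exam}[The]{Example}
\newcommand{\imu}{\mathbf{i}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Ambient rigidity of mixed complete intersections]{Ambient symplectic
rigidity of mixed complete intersections without homogeneity}
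\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a holomorphic map germ and $h$ an orientation-preserving mixed
covering with polar exponents $a_1,\ldots,a_n$. We prove that whenever
$F\circ h$ is a mixed isolated complete intersection singularity, a
Hamiltonian isotopy of $\co^n\setminus\{0\}$ carries the germ of its zero
fiber to that of $F(z_1^{a_1},\ldots,z_n^{a_n})$ and identifies the
restrictions of the standard Liouville form. The small round links are
contact and ambiently contact isotopic, and the Milnor open books agree up
to isotopy through supporting open books. No homogeneity is assumed, and
the factors of $h$ may be any real analytic germs whose initial forms have
positive Jacobian. For weighted homogeneous $F$ and the weighted form we
obtain a global version that preserves the radius. It contains the rigidity
theorem of Rabelo and Seade, which concerns linear $F$. We also answer their
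question on round links, and show by examples that the positivity
hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

A recurring problem about mixed singularities is to decide how far they
differ from holomorphic ones. Ruas, Seade and Verjovsky \cite{RSV} used a
radial change of each variable to identify mixed and holomorphic
Pham--Brieskorn singularities topologically, and Oka \cite{OkaB} made the
identification smooth away from the origin. A holomorphic link has more
structure: it has a canonical contact structure \cite{Var}, and its Milnor
open books support that structure \cite{Giroux,CNP}. Oka \cite{OkaC} found
contact links and supporting open books for pullbacks of convenient
non-degenerate holomorphic functions by \emph{homogeneous} mixed coverings,
that is, coverings with the same exponents in all variables.

The closest result to ours is the exact symplectic rigidity theorem of
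Rabelo and Seade \cite[Theorem 4.8]{RS}. It treats the mixed Hamm maps
$\Lambda(z_j^{a_j}|z_j|^{2b_j})_j$, where $a_j\ge2$ and $\Lambda$ is a
matrix with nonzero maximal minors. Write
\[
 \rho=\sum_j|z_j|^2,\qquad
 \alpha_{\mathbf c}=2\sum_jc_j(x_j\,dy_j-y_j\,dx_j),\qquad c_j>0.
\]
Their theorem identifies the punctured zero fiber with that of
$\Lambda(z_j^{a_j})_j$ by an equivariant diffeomorphism preserving $\rho$
and $\alpha_{\abf}$. The proof needs a circle action whose generator is
proportional to the Reeb field of every link. This forces both the
homogeneity of the equations and the choice $\mathbf c=\abf$. The
identification is extended to the ambient space one sphere at a time, and
the extension preserves only the contact structure
\cite[Corollary 4.12]{RS}. Whether the standard form, $c_j=1$, is contact on
the round links is left open \cite[Question 4.19]{RS}.

We show that rigidity does not depend on symmetry. Let
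$F:(\co^n,0)\to(\co^k,0)$ be any holomorphic germ. Let
$h=(h_1(z_1),\ldots,h_n(z_n))$ be real analytic, and suppose that the
lowest homogeneous part of each $h_j$ has positive Jacobian on $\co^*$.
Denote its winding number by $a_j$. The basic examples are the mixed
coverings $h_j=z_j^{a_j}|z_j|^{2b_j}$ with $a_j\ge1$. Put
\[
 G=F\circ h,\qquad F_{\abf}(z)=F(z_1^{a_1},\ldots,z_n^{a_n}).
\]
Our main result, Theorem~\ref{main}, assumes only that $G$ is a mixed
isolated complete intersection singularity (mixed ICIS), meaning that $n>k$
and that $G$ is a submersion at its small nonzero zeros. For every
$\mathbf c$, it gives a homeomorphism $\Psi$ of $(\co^n,0)$, which is a
Hamiltonian diffeomorphism off the origin, such that as germs
\[
 \Psi\bigl(G^{-1}(0)\bigr)=F_{\abf}^{-1}(0),\qquad
 \Psi^*\alpha_{\mathbf c}=\alpha_{\mathbf c}\quad\text{on }
 T\bigl(G^{-1}(0)\setminus\{0\}\bigr).
\]
The small round links of $G$ are contact, and are ambiently contact isotopic
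to those of $F_{\abf}$.

In this generality the radius cannot be preserved as well
(Example~\ref{exradius}). It can be when $F$ is weighted homogeneous, $h$ is
a mixed covering and $\mathbf c$ is adapted to the polar weights. The
isotopy is then global, and its restriction to the zero fiber has a second
extension which is a strict contact isotopy of all spheres at once
(Theorem~\ref{global}). Taking $F$ linear and restricting to the zero fiber
recovers \cite[Theorem 4.8]{RS}.

Two further results come from the same method. Theorem~\ref{tame} proves
intrinsic rigidity for every subanalytic embedding of a complex singularity
whose complex structure is uniformly tamed by the ambient form.
Theorem~\ref{books} shows that the Milnor open books of our mixed maps
support the contact structure and are isotopic to the holomorphic ones
through supporting open books. This holds in every dimension and involves
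no stabilization; compare \cite[Corollary 4.14]{RS}. It also removes the
homogeneity of the covering from the compatibility theorem of \cite{OkaC}.

The circle action is replaced by an estimate. Suppose that a family of
uniformly symplectic submanifolds moves with speed $O(|z|\log(1/|z|))$.
This is Verdier's condition \cite{Verdier} weakened by a logarithm. The
logarithm allows real exponents to vary, and it is harmless because
$1/(s\log(1/s))$ is not integrable at $0$. We use that divergence twice.
Together with o-minimality, it makes the Liouville fields of the family
asymptotically radial, uniformly in the parameter. It also keeps ambient
Hamiltonian trajectories from reaching the origin. We then join $F_{\abf}$
to $G$ through such families. The linear deformation used in
\cite{OkaB,RS} cannot serve here, since it may pass through non-contact
links at every small radius (Example~\ref{exuniform}).

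The last section answers \cite[Question 4.19]{RS}. The answer is positive
near the origin for each member of the Hamm deformation. It is negative on
the whole fiber, and negative if one asks for a neighborhood independent of
the parameter. We also give two mixed ICIS with symplectic zero fibers for
which rigidity fails. They show that positivity must be imposed on the
initial forms, and that nonvanishing of their Jacobians is not enough.

\section{Moderate families and their links}

\subsection{Definitions}

Fix positive weights $\mathbf c$ and write $\alpha=\alpha_{\mathbf c}$,
$\omega=d\alpha$. The position vector $z$ satisfies
$\iota_{z}\omega=2\alpha$. Hamiltonian fields are defined by
$\iota_{X_H}\omega=-dH$. Put
\[
 B^*=\{0<|z|<\varepsilon\},\qquad S_r=\{|z|=r\},\qquad
 m(z)=|z|\log(1/|z|),
\]
where $\varepsilon<1/3$ is decreased whenever necessary. Zero fibers are
always punctured: $V_G=G^{-1}(0)\setminus\{0\}$. The letter $C$ denotes
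positive constants independent of $z$ and of the parameter $t$.

\emph{Definable} means definable in the o-minimal structure
$\re_{\mathrm{an},\exp}$ \cite{DMM}. It contains the restricted analytic
functions, $\exp$ and $\log$. We use two standard facts
\cite[Section 4]{DM}. A definable function of $s>0$ is $C^1$ and monotone
for small $s$, with definable derivative; in particular it has a limit in
$[-\infty,\infty]$ at $0$. A definable surjection has a definable section.
We also use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}: if
$\phi,\psi$ are continuous subanalytic functions on a compact set and
$\phi^{-1}(0)\subset\psi^{-1}(0)$, then $|\psi|^M\le C|\phi|$ for some $M$.

\begin{Def}\label{moderate}
Let $V_t\subset B^*$, $0\le t\le1$, be such that
$\cV=\{(t,z):z\in V_t\}$ is a closed definable smooth submanifold of
$[0,1]\times B^*$, with boundary over $t=0,1$, on which $t$ is a
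submersion. The family is \emph{moderate} if at every $(t,z)\in\cV$:
\begin{enumerate}
\item[(M1)] $|v|\le C\,\|\iota_v\omega|_{T_zV_t}\|$ for all $v\in T_zV_t$;
\item[(M2)] there is $\xi\in\co^n$ such that $\partial_t+\xi$ is tangent to
$\cV$ and $|\xi|\le C\,m(z)$.
\end{enumerate}
\end{Def}

By (M1), each $V_t$ is symplectic, and the projection $P$ onto $T_zV_t$
along its $\omega$-orthogonal has uniformly bounded norm. The Liouville
field of $\alpha|_{V_t}$ is $Z=P(z/2)$. The \emph{normal velocity}
$N=\xi-P\xi$ does not depend on the choice of $\xi$. It is smooth on $\cV$
and satisfies $|N|\le Cm$.

\subsection{The Liouville field near the origin}

An \emph{arc} is a definable curve $(t(s),z(s))$ in $\cV$, defined for small
$s>0$, with $|z(s)|=s$. If $|z|$ has infimum zero on a definable subset of
$\cV$, then it takes every small positive value there, so the subset
contains an arc.

\begin{Lem}\label{arcs}
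Along an arc of a moderate family, choose any vectors $\xi$ as in
\textup{(M2)}. Then $v=s(z'-t'\xi)$ is tangent to $V_t$, and $v=z+o(s)$.
\end{Lem}

\begin{proof}
Both $(t',z')$ and $(1,\xi)$ are tangent to $\cV$, which gives the first
assertion. Let $\phi$ be a bounded definable function. It is monotone near
$0$, so $\phi'$ is integrable there. The function $s\log(1/s)\phi'(s)$ has a
limit, and $1/(s\log(1/s))$ is not integrable. Hence
\begin{equation}\label{hardy}
 s\log(1/s)\,\phi'(s)\longrightarrow0 .
\end{equation}
For $\phi=t$ this gives $st'\xi=o(s)$. For the real components of $z/s$ it
gives $sz'-z=s^2(z/s)'=o(s)$.
\end{proof}

\begin{Prop}\label{radial}
In a moderate family, $Z=z/2+o(|z|)$ uniformly in $t$. Consequently, for
every sufficiently small $r$, the links $K_{t,r}=V_t\cap S_r$ form a smooth
family of closed manifolds on which $\alpha$ is a contact form. Their Reeb
fields satisfy $|R|\le C/r$, and a contact isotopy of $(S_r,\ker\alpha)$
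carries $K_{0,r}$ to $K_{t,r}$.
\end{Prop}

\begin{proof}
If the first assertion fails, then for some $\delta>0$ the definable set
$\{|2Z-z|\ge\delta|z|\}$ contains an arc. With $v$ as in Lemma~\ref{arcs},
we have $2Z-z=(P-1)(z-v)=o(s)$, a contradiction.

Thus $d\rho(Z)=(1+o(1))\rho$. The links are regular levels transverse to a
Liouville field, so they are contact. On $TV_t$ one has
$\iota_R\omega=-d\rho/d\rho(Z)$, and (M1) bounds $R$. Gray stability
parametrizes the links by an isotopy of isocontact embeddings of a closed
manifold. Every such isotopy extends to an ambient contact isotopy
\cite[Theorem 2.6.12]{Geiges}.
\end{proof}

The proposition applies to constant families. In particular, every mixed
ICIS whose zero fiber satisfies (M1) has contact links on small round
spheres.

\section{Ambient triviality of moderate families}

\subsection{Transport of the Liouville form}

The flow of $\partial_t+N$ is the usual symplectic parallel transport. The
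following correction makes it preserve $\alpha$. The lemma holds for any
smooth closed family $\cV$ of symplectic submanifolds of an open subset of
$\co^n$.

\begin{Lem}\label{transport}
Let $\kappa$ be a smooth function on $\cV$ with
\begin{equation}\label{ode}
 \kappa-d\kappa(Z)=\alpha(N).
\end{equation}
Let $X$ be the Hamiltonian field of $\kappa_t$ on $V_t$, and put $v=N+X$.
Then $\alpha(v)=\kappa$ and $\iota_v\omega|_{TV_t}=-d\kappa_t$. The local
flow of $\partial_t+v$ identifies the forms $\alpha|_{V_t}$.
\end{Lem}

\begin{proof}
We have $\alpha(X)=\omega(Z,X)=d\kappa(Z)$, so $\alpha(v)=\kappa$. The
second identity holds because $N$ is $\omega$-orthogonal to $V_t$. Hence
$\iota_v\omega+d(\alpha(v))$ vanishes on $TV_t$, and Cartan's formula gives
the last assertion.
\end{proof}

\begin{Rem}\label{jets}
Suppose that a function $\kappa$ on $\cV$ and a field $v$ along $\cV$
satisfy $\iota_v\omega|_{TV_t}=-d\kappa_t$. Then there are ambient functions
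$H_t$, smooth in $(t,z)$, with $H_t=\kappa_t$ and $X_{H_t}=v$ along $V_t$.
They exist in submanifold charts, and both conditions survive gluing by a
partition of unity. If the data are invariant under a compact group of
diagonal unitary matrices, averaging makes $H_t$ invariant.
\end{Rem}

\subsection{The isotopy theorem}

Since $V_t$ is not compact, the flow of an arbitrary extension $H_t$ could
reach the origin in finite time. We avoid this by extending the normal and
the tangential motions separately.

\begin{The}\label{isotopy}
Let $(V_t)$ be a moderate family, invariant under a compact group $\Gamma$
of diagonal unitary matrices. There is a $\Gamma$-equivariant Hamiltonian
isotopy $\Psi_t$ of $\co^n\setminus\{0\}$, equal to the identity outside
$B^*$, such that as germs at the origin
\[
 \Psi_t(V_0)=V_t,\qquad (\Psi_t|_{V_0})^*(\alpha|_{V_t})=\alpha|_{V_0}.
\]
It extends by $\Psi_t(0)=0$ to an isotopy of homeomorphisms of $\co^n$.
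\end{The}

\begin{proof}
Choose $r<\varepsilon/2$ such that $\rho/2\le d\rho(Z)\le2\rho$ on
$\cV\cap\{|z|\le2r\}$. Put $\cV_r=\cV\cap\{|z|\le r\}$ and
$\mathcal K=\cV\cap\{|z|=r\}$.

\emph{Step 1: the intrinsic flow.} The backward flow of $Z$ identifies
$\cV_r$ with $(-\infty,0]\times\mathcal K$. Let $\sigma$ be the first
coordinate; then $\sigma\to-\infty$ if and only if $|z|\to0$, uniformly in
$t$. Equation~\eqref{ode} is a linear ordinary differential equation in
$\sigma$. Let $\kappa$ be its solution vanishing on $\mathcal K$, which is
$\Gamma$-invariant by uniqueness. Put $W=\partial_t+N+X$ as in
Lemma~\ref{transport}.

The local flow of $W$ preserves the Liouville forms, so $[W,Z]=0$. Since
$d\sigma(Z)=1$, the function $d\sigma(W)$ is constant on the orbits of $Z$.
It is therefore bounded, by compactness of $\mathcal K$. Hence every
trajectory of $W$ through a point close enough to the origin is defined over
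all of $[0,1]$, and the variation of $\sigma$ along it is uniformly bounded.

\emph{Step 2: the normal motion.} Remark~\ref{jets} gives $L_t$ with
$L_t=0$ and $X_{L_t}=N$ along $V_t$. Since $|N|\le Cm$, an inequality
$\|dL_t\|<C_1m$ holds on an open neighborhood $\mathcal U$ of $\cV$. Choose
smooth functions $\chi_i\ge0$, $i\ge1$, with compact supports in
$\mathcal U\cap\{|z|<2r\}$, locally finite in $[0,1]\times B^*$, such that
$\sum\chi_i\le1$ with equality on $\cV_r$. Choose $\delta_i>0$ with
$\delta_i\|d\chi_i\|\le2^{-i}m$, and set
\[
 L'=\sum_i\delta_i\,\chi_i\arctan(L/\delta_i).
\]
Then $\|dL'_t\|\le(C_1+\pi/2)m$ on $B^*$, and $dL'_t=dL_t$ along $\cV_r$.
Both properties of the Hamiltonian field, its bound and its value $N$ along
$\cV_r$, persist after averaging $L'$ over $\Gamma$. Along a trajectory of
$X_{L'_t}$ in $B^*$,
\[
 \Bigl|\frac d{dt}\log\log\frac1{|z|}\Bigr|\le C .
\]
So $L'$ generates an equivariant isotopy $\Psi'_t$ of
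$\co^n\setminus\{0\}$. A trajectory meeting $\cV$ close enough to the origin
stays in $\{|z|<r\}$, and hence in $\cV$, in both time directions. Thus
$\Psi'_t(V_0)=V_t$ as germs, on a neighborhood independent of $t$.

\emph{Step 3: the tangential motion.} Multiply $\kappa_t\circ\Psi'_t$ by a
radial cutoff equal to one near the origin. This gives an invariant function
$\kappa'_t$ on $V_0$ supported in $\{|z|\le r\}$. Near the origin, the
trivialization $\Psi'$ transforms $W$ into $\partial_t+X_{\kappa'_t}$. By
Steps~1 and~2, no trajectory of this field tends to the origin. Its flow on
$V_0$ therefore exists over $[0,1]$, from any initial time.

Give the symplectic normal bundle of $V_0$ an invariant Hermitian structure.
The symplectic neighborhood theorem \cite[Section 3.4]{MS} identifies a
neighborhood of $V_0$ with a neighborhood of the zero section, on which the
fiberwise rotation is Hamiltonian. Its Hamiltonian $\mu\ge0$ vanishes
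exactly on $V_0$. (Moser's proof of this theorem is equivariant, and it needs
no compactness for a germ along a submanifold.) Let $\pi$ be the bundle
projection. Choose a cutoff $\chi$, invariant under $\Gamma$ and the
rotation and equal to one near $V_0$, whose support is closed in $B^*$ and
contained in
\[
 \{\mu(z)\le|z|,\quad |z-\pi(z)|\le|z|/2\}.
\]
Put $L''_t=\chi\cdot(\kappa'_t\circ\pi)$. This function is supported in
$\{|z|\le2r\}$, and its Hamiltonian field equals $X_{\kappa'_t}$ along
$V_0$. It is rotation invariant, so its flow preserves $\mu$. A nonconstant
trajectory off $V_0$ has $\mu=\mu_0>0$ and thus stays in the compact shell
$\{\mu_0\le|z|\le2r\}$. Hence $L''$ generates an equivariant isotopy
$\Psi''_t$ of $\co^n\setminus\{0\}$.

Put $\Psi_t=\Psi'_t\circ\Psi''_t$. On $V_0$, near the origin, this is the
flow of $W$, which proves both identities. Finally,
$(t,z)\mapsto(t,\Psi_t(z))$ is a diffeomorphism of
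$[0,1]\times(\co^n\setminus\{0\})$ equal to the identity for
$|z|\ge\varepsilon$. It and its inverse are proper, so they extend
continuously to $[0,1]\times\{0\}$.
\end{proof}

\section{Exact symplectic rigidity of mixed pullbacks}

\subsection{Positive diagonal maps}

\begin{Def}
A real analytic germ $h=(h_1(z_1),\ldots,h_n(z_n))$ with $h(0)=0$ is a
\emph{positive diagonal map} if the lowest homogeneous part $h_j^\circ$ of
each $h_j$ has positive real Jacobian on $\co^*$. We denote by $q_j$ the
degree of $h_j^\circ$ and by $a_j$ its winding number on the unit circle.
\end{Def}

By Euler's identity, $h_j^\circ$ has no zero in $\co^*$. For a homogeneous
map without such zeros, the Jacobian has the sign of the angular derivative
of the argument. In particular $a_j\ge1$. Factoring $h_j^\circ$ as a binary
form in $z_j,\bar z_j$ gives
\begin{equation}\label{factor}
 h_j^\circ=e^{u_j}\prod_{i=1}^{a_j+b_j}(z_j-\sigma_{ji}\bar z_j)
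 \prod_{l=1}^{b_j}(\bar z_j-\tau_{jl}z_j),\qquad
 |\sigma_{ji}|,|\tau_{jl}|<1,
\end{equation}
with $u_j\in\co$ and $q_j=a_j+2b_j$. Put $\pi_{\abf}(z)=(z_j^{a_j})_j$. Let
$\Delta(w)$ be the diagonal matrix whose $j$th entry is $w_j$ if $q_j\ge2$
and $1$ if $q_j=1$.

We join $\pi_{\abf}$ to $h$ by three consecutive families $h_t$,
$0\le t\le1$:
\begin{align*}
 \mathrm{(I)}\quad h_{j,t}&=z_j^{a_j}\bigl(|z_j|^2+\rho^2\bigr)^{tb_j},\\
 \mathrm{(II)}\quad h_{j,t}&=z_j^{a_j}\bigl(|z_j|^2+(1-t)^2\rho^2\bigr)^{b_j},\\
 \mathrm{(III)}\quad h_{j,t}&=h^\circ_{j,t}+t(h_j-h_j^\circ).
\end{align*}
Here $h^\circ_{j,t}$ is obtained from \eqref{factor} by multiplying $u_j$,
$\sigma_{ji}$ and $\tau_{jl}$ by $t$. All three families are smooth and
definable on $[0,1]\times B^*$. The first two are a smoothed version of the
radial change of variables of \cite{RSV}. In the third, positivity will
follow from the harmonicity of the Poisson kernel; a similar device is used
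for rational circle homeomorphisms in \cite[Section 4]{LK}.

\begin{Lem}\label{deform}
In each family, the following hold at every $(t,z)\in[0,1]\times B^*$, with
$w=h_t(z)$ and $q=\max q_j$.
\begin{enumerate}
\item $|z|^q/C\le|w|\le C|z|$.
\item There is a real linear map $J$ with $J^2=-1$,
$dh_t\circ J=\imu\,dh_t$, $\|J\|\le C$ and $\omega(v,Jv)\ge|v|^2/C$ for all
$v$.
\item There is $\xi$ with $dh_t(\xi)=-\partial_th_t$ and $|\xi|\le Cm(z)$.
\item For each $u\in\co^n$ there is $v$ with $dh_t(v)=\Delta(w)u$ and
$|v|\le C|u|$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that (1) holds and that
\begin{equation}\label{normalform}
 dh_t=D(1+E),\qquad \partial_th_t=D\eta,\qquad
 \|E\|\le C|z|,\qquad |\eta|\le Cm(z),
\end{equation}
where $D=\bigoplus D_j$ and each real linear map $D_j:\co\to\co$ is of one
of two kinds:
\begin{itemize}
\item $D_j=0$, and then $z_j=w_j=0$ and $q_j\ge2$;
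\item $\det D_j>0$, $\|D_j\|\|D_j^{-1}\|\le C$ and
$|\Delta(w)_{jj}|\,\|D_j^{-1}\|\le C$.
\end{itemize}

In (I) and (II), write $w_j=z_j^{a_j}U^{\nu}$ with $U=|z_j|^2+\delta^2$.
Here $0\le\nu\le b_j$, and $\delta$ is $\rho$ or $(1-t)\rho$. Since
$|z_j|^2\le U\le1$, we get (1). Let $D_j$ be the differential in $z_j$ with
$\delta$ and $\nu$ held fixed. If $z_j\ne0$, then
\[
 D_j(z_j)=\lambda w_j,\qquad D_j(\imu z_j)=\imu a_jw_j,\qquad
 \lambda=a_j+2\nu|z_j|^2/U\in[a_j,q_j].
\]
So $D_j$ is of the second kind; it is the identity if $q_j=1$. Moreover
\[
 \partial_\delta w_j=D_j\Bigl(\frac{2\nu\delta z_j}{\lambda U}\Bigr),\qquad
 \partial_\nu w_j=D_j\Bigl(\frac{z_j\log U}{\lambda}\Bigr).
\]
The first vector in parentheses has norm at most $b_j$, while
$\|d\delta\|\le2|z|$ and $|\partial_t\delta|\le|z|^2$. The second is needed
only in (I), where $U\ge|z|^4$, and there its norm is at most $4m(z)$. This
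gives the $j$th components of $E$ and $\eta$. If $z_j=0$, these components
may be taken to be zero. In that case $D_j$ is a nonnegative multiple of the
identity, equal to the identity if $q_j=1$.

In (III), the derivative of $\arg h^\circ_{j,t}(e^{\imu\theta})$ in $\theta$
is the value at $\zeta=te^{2\imu\theta}$ of
\[
 \Re\Bigl(\sum_i\frac{1+\bar\sigma_{ji}\zeta}{1-\bar\sigma_{ji}\zeta}
 -\sum_l\frac{1+\tau_{jl}\zeta}{1-\tau_{jl}\zeta}\Bigr).
\]
This function is harmonic on the closed unit disk and positive on its
boundary, hence positive everywhere. So every $h^\circ_{j,t}$ has positive
Jacobian on $\co^*$. By homogeneity and compactness, for small $z_j$ the
modulus $|w_j|$ is comparable to $|z_j|^{q_j}$, and both singular values of
$D_j=dh_{j,t}$ are comparable to $|z_j|^{q_j-1}$. The determinant is
positive unless $D_j=0$, and $|\partial_tw_j|\le C|z_j|^{q_j}$. This proves
(1) and \eqref{normalform}, with $E=0$.

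Now put $J_j=D_j^{-1}\imu D_j$ if $D_j\ne0$, and $J_j=\imu$ otherwise. These
maps are bounded. In the first case
$(dx_j\wedge dy_j)(v,J_jv)=|D_jv|^2/\det D_j\ge|v|^2/C$. Since $E$ is small,
$J=(1+E)^{-1}(\bigoplus J_j)(1+E)$ satisfies (2). For (3), take
$\xi=-(1+E)^{-1}\eta$. For (4), solve $Dv'=\Delta(w)u$ coordinatewise, with
$|v'|\le C|u|$, and put $v=(1+E)^{-1}v'$.
\end{proof}

\begin{Prop}\label{pullback}
Let $F:(\co^n,0)\to(\co^k,0)$ be holomorphic and let $h$ be a positive
diagonal map such that $F\circ h$ is a mixed ICIS. Then
\begin{equation}\label{rank}
 dF_w\,\Delta(w)\ \text{ has rank $k$ for all small $w\in V_F$.}
\end{equation}
In each of the three families, $F\circ h_t$ is a submersion along
$V_t=V_{F\circ h_t}\cap B^*$, and $(V_t)$ is moderate.
\end{Prop}

\begin{proof}
Each $h_j$ has nonzero local degree, so $h$ maps neighborhoods of the origin
onto neighborhoods of the origin. For small $z$, the maps $dh_z$ and
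$\Delta(h(z))$ have the same image. This proves \eqref{rank}. The submersion
property follows from parts (1) and (4) of Lemma~\ref{deform}. Since $dF$ is
complex linear, $T_zV_t=\ker(dF\circ dh_t)$ is invariant under the map $J$
of part (2). Testing $\iota_v\omega$ on $Jv$ gives (M1). Part (3) gives
(M2).
\end{proof}

\subsection{The rigidity theorem}

Let $\Gamma_{\abf}$ be the group of diagonal matrices whose $j$th entry is
an $a_j$th root of unity.

\begin{The}[Ambient exact symplectic rigidity]\label{main}
Let $F:(\co^n,0)\to(\co^k,0)$ be holomorphic and let $h$ be a positive
diagonal map such that $G=F\circ h$ is a mixed ICIS. Then
$F_{\abf}=F\circ\pi_{\abf}$ is a holomorphic ICIS. For every form
$\alpha=\alpha_{\mathbf c}$, including the standard one, the following hold.
\begin{enumerate}
\item The germ $V_G$ is symplectic. There is a Hamiltonian isotopy of
$\co^n\setminus\{0\}$, extending to an isotopy of homeomorphisms of $\co^n$,
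whose time-one map $\Psi$ satisfies, as germs at the origin,
\[
 \Psi(V_G)=V_{F_{\abf}},\qquad
 (\Psi|_{V_G})^*(\alpha|_{V_{F_{\abf}}})=\alpha|_{V_G}.
\]
\item For all small $r$, the form $\alpha$ is contact on $V_G\cap S_r$, and
a contact isotopy of $(S_r,\ker\alpha)$ carries this link to
$V_{F_{\abf}}\cap S_r$. It is contactomorphic to the canonical contact link
of $F_{\abf}$.
\item If each $h_j$ has the form $z_j^{a_j}A_j(|z_j|^2)$, the isotopy in
\textup{(1)} can be chosen $\Gamma_{\abf}$-equivariant. It then preserves
every hyperplane $\{z_j=0\}$ with $a_j\ge2$.
\end{enumerate}
\end{The}

\begin{proof}
By Proposition~\ref{pullback}, $F_{\abf}$ is an ICIS, and $V_{F_{\abf}}$ is
joined to $V_G$ by three moderate families. Apply Theorem~\ref{isotopy} and
Proposition~\ref{radial} to each of them in the reverse direction, and
compose. This gives (1) and the first sentence of (2).

On $V_{F_{\abf}}$, both $\rho$ and $\sum c_j|z_j|^2$ increase along
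$Z=z/2+o(|z|)$. Following the orbits of $Z$ thus gives a contactomorphism
between their small levels. On a level of $\sum c_j|z_j|^2$, the kernel of
$\alpha$ is the field of complex tangencies. Its contact type is independent
of the holomorphic embedding of the germ \cite{Var,CNP}, so it is the
canonical one.

Under the hypothesis of (3), all $\sigma_{ji}$ and $\tau_{jl}$ vanish and
the three families are $\Gamma_{\abf}$-invariant. For $a_j\ge2$, the
hyperplane $\{z_j=0\}$ is the fixed set of the $j$th factor of
$\Gamma_{\abf}$.
\end{proof}

\begin{Rem}
By \cite[Propositions 2.5 and 2.12, Theorem 2.10]{RS}, the hypothesis holds
for every convenient non-degenerate holomorphic map with $n>k$ and every
mixed covering $(z_j^{a_j}|z_j|^{2b_j})_j$ with $a_j\ge1$. Neither
convenience nor non-degeneracy of $F$ is used in the theorem.
\end{Rem}

\subsection{Weighted homogeneous maps}

In the presence of a polar action the result becomes global. The identities
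\eqref{polar} below, and their consequence $d\rho(Z)=\rho$, are taken from
\cite{RS}.

\begin{The}\label{global}
Let the components of $F$ be weighted homogeneous polynomials, of arbitrary
positive degrees, for positive integer weights $d_1,\ldots,d_n$. Let
$a_j\ge1$, let $A_j$ be nonzero polynomials with nonnegative coefficients,
and put
\[
 h_{j,t}=z_j^{a_j}\bigl(t+(1-t)A_j(|z_j|^2)\bigr),\qquad
 V_t=V_{F\circ h_t}\subset\co^n\setminus\{0\},\qquad c_j=a_j/d_j .
\]
Suppose that $F\circ h_0$ is a mixed ICIS. Then there are isotopies $\Psi_t$
and $\Theta_t$ of $\co^n\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item Both preserve $\rho$ and commute with $\Gamma_{\abf}$ and with the
polar action $z_j\mapsto e^{\imu\theta/c_j}z_j$.
\item They agree on $V_0$, map it onto $V_t$, and identify $\alpha|_{V_0}$
with $\alpha|_{V_t}$.
\item $\Psi_t$ is Hamiltonian, and $\Theta_t$ preserves the form
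$\alpha|_{S_r}$ for every $r>0$.
\end{enumerate}
\end{The}

\begin{proof}
The map $h_0$ is positive diagonal; let $\Delta$ be its associated matrix.
By homogeneity, \eqref{rank} holds on all of $V_F$. Each $dh_{j,t}$ has
positive determinant, except that it may be zero when $z_j=0$ and $q_j\ge2$.
Hence $F\circ h_t$ is a submersion along $V_t$. As in Lemma~\ref{deform},
each $T_zV_t$ is invariant under a map $J$ with $\omega(v,Jv)>0$ for
$v\ne0$. So $(V_t)$ is a smooth family of symplectic submanifolds.

The generator $Y$ of the polar action is tangent to $V_t$, and
\begin{equation}\label{polar}
 \iota_Y\omega=-2\,d\rho,\qquad \alpha(Y)=2\rho .
\end{equation}
Therefore $2\,d\rho(Z)=\omega(Z,Y)=2\rho$. Each orbit of $Z$ is complete and
crosses $S_1$ exactly once, so \eqref{ode} has a unique solution $\kappa$
vanishing on $S_1$. It is invariant under the compact group generated by the
two actions. Lemma~\ref{transport} and Remark~\ref{jets} give an invariant
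function $H_t$ with $H_t=\alpha(v)$ and $X_{H_t}=v$ along $V_t$. By
\eqref{polar} and invariance, $2\,d\rho(X_{H_t})=-dH_t(Y)=0$.

Let $\Psi_t$ and $\Theta_t$ be the flows of
\[
 X_{H_t}\qquad\text{and}\qquad
 X'_t=X_{H_t}+\frac{H_t-\alpha(X_{H_t})}{2\rho}\,Y .
\]
Both fields are invariant and tangent to the spheres, so the flows exist and
satisfy (1). Both equal $v$ along $V_t$, which gives (2). Finally,
$\alpha(X'_t)=H_t$, and $\iota_{X'_t}\omega=-dH_t$ on $TS_r$. Cartan's
formula gives (3).
\end{proof}

For $F$ linear, $d_j=1$, $a_j\ge2$ and $A_j(s)=s^{b_j}$, the maps
$\Psi_t|_{V_0}$ have all the properties in \cite[Theorem 4.8]{RS}. By
equivariance, both extensions then preserve all ambient coordinate strata.

\begin{Rem}
In general one cannot have $\Psi_1=\Theta_1$. If so, the closed form
$\Psi_1^*\alpha-\alpha$ would vanish on every sphere, and hence would be a
function of $\rho$ times $d\rho$. By \eqref{polar}, $\Psi_1$ would preserve
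the radial field modulo $Y$, so $V_0$ would be a real cone whenever $V_1$
is. This fails for $z_1^2|z_1|^2+z_2^2+z_3^2$.
\end{Rem}

\subsection{Tame parametrizations}

The intrinsic conclusions also hold in a setting that involves no equations
and no distinguished coordinates. Let $(X,0)\subset(\co^p,0)$ be a complex
analytic germ of pure positive dimension, with $X^*=X\setminus\{0\}$ smooth.
Call a smooth map $\varphi:X^*\to\co^n$ \emph{uniformly tame} if
\[
 \omega\bigl(d\varphi(v),d\varphi(\imu v)\bigr)\ge|d\varphi(v)|^2/C
 \qquad\text{for all }v\in TX^* .
\]
Give $\co^p$ its standard form.

\begin{The}\label{tame}
Let $\varphi:(X,0)\to(\co^n,0)$ be continuous, injective and subanalytic,
and suppose that it is a uniformly tame immersion on $X^*$. Then the germs
$\varphi(X^*)$ and $X^*$ are related by a diffeomorphism that preserves the
Liouville forms and extends to a homeomorphism at the origin. The small
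round links of $\varphi(X)$ are contactomorphic to the canonical contact
link of $X$.
\end{The}

\begin{proof}
As in the comparison of holomorphic embeddings \cite{Var,CNP}, we
interpolate in the product $\co^n\times\co^p$. The \L ojasiewicz inequality
gives $M>1$ with $|w|^M\le|\varphi(w)|\le|w|^{1/M}$ for small $w\in X$. Put
$\psi_\tau(w)=|w|^{\tau-1}w$. Up to a positive factor, $d\psi_\tau$
multiplies the real line $\re w$ by $\tau$ and fixes its orthogonal
complement. Splitting $\co^p$ as $\co w\oplus(\co w)^\perp$ shows that
$\psi_\tau$ is uniformly tame, with one constant for $1/M\le\tau\le M$.

Join $(\varphi,0)$ to $(0,\psi_1)$ by four paths:
\[
 (\varphi,t\psi_M);\qquad (\varphi,\psi_\tau),\ \ \tau:M\to1/M;\qquad
 ((1-t)\varphi,\psi_{1/M});\qquad (0,\psi_\tau),\ \ \tau:1/M\to1 .
\]
Every map $z=\Phi(w)$ on these paths is an injective immersion of $X^*$ with
$|w|^M\le|z|\le2|w|^{1/M}$. Hence the images form closed definable smooth
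families in a small punctured ball. The maps are uniformly tame with a
common constant, since the defining inequality is additive over the two
factors. Applying it to both $v$ and $\imu v$ gives
\[
 \omega\bigl(d\Phi(v),d\Phi(\imu v)\bigr)\ge|d\Phi(v)|\,|d\Phi(\imu v)|/C,
\]
which implies (M1). On the first and third paths the speed is at most $|z|$,
by the choice of $M$. On the other two,
$|\partial_\tau\psi_\tau|=m(\psi_\tau)/\tau\le M\,m(z)$. So all four
families are moderate. Apply Theorem~\ref{isotopy} and
Proposition~\ref{radial}.
\end{proof}

\section{Open books}

A contact structure is \emph{supported} by an open book $(B,\theta)$ if it
has an adapted form \cite{Giroux}. This is a contact form whose Reeb field
$R$ satisfies $d\theta(R)>0$ off $B$, and whose restriction to $B$ is a
contact form inducing the boundary orientation of the pages. Following
\cite{Giroux,CNP,OkaC}, we obtain adapted forms for $\theta=\arg g$ by
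multiplying $\alpha$ by a function of $|g|$. Here the contact hyperplanes
need not be $J$-invariant, so that function must be chosen with more care.

Let $T$ be a symplectic subspace with symplectic basis $(e_i,e'_i)$, and let
$\zeta:T\to\co$ be real linear. Put
\[
 Q_T(\zeta)=\sum_i\Im\bigl(\overline{\zeta(e_i)}\,\zeta(e'_i)\bigr).
\]
If $u\in T$ is defined by $\iota_u\omega|_T=\Im\zeta$, then
$Q_T(\zeta)=\Re\zeta(u)$. In particular $Q_T$ is independent of the basis.

\begin{The}\label{books}
Let $k\ge0$ and $n\ge k+2$. Let $(F,f):(\co^n,0)\to(\co^k\times\co,0)$ be
holomorphic and let $h$ be a positive diagonal map. Suppose that
$G=F\circ h$ and $(G,g)=(F,f)\circ h$ are mixed ICIS; for $k=0$, the link of
$G$ means the whole sphere. Then, for small $r$, $\arg g$ defines an open
book on $V_G\cap S_r$ supporting $\ker\alpha$. A contactomorphism onto
$V_{F_{\abf}}\cap S_r$ takes it to an open book that is isotopic, through
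supporting open books, to the Milnor open book of $f\circ\pi_{\abf}$.
\end{The}

\begin{proof}
Fix one of the families (I)--(III), and now write $g=f\circ h_t$,
$\theta=\arg g$ and $V_t=V_{F\circ h_t}$. By Proposition~\ref{pullback},
both $V_t$ and $V'_t=V_t\cap\{g=0\}$ are moderate families. For small $r$,
the binding $B_t=V'_t\cap S_r$ is therefore contact, and $g|_{K_{t,r}}$ is a
submersion along it. We construct adapted forms for all $t$, at every radius
below a bound independent of $t$. The last assertion then follows from Gray
stability along the three families.

Let $T=T_zV_t$, and let $\cD\subset T$ be the contact hyperplane of the link
through $z$. Norms of covectors are taken on $T$. The map $J$ of
Lemma~\ref{deform} preserves $T$, and every scalar multiple $\zeta$ of
$dg|_T$ satisfies $\zeta\circ J=\imu\zeta$. With $u$ as above,
\begin{equation}\label{qpos}
 Q_T(\zeta)=\Im\zeta(Ju)=\omega(u,Ju)\ge\|\zeta\|^2/C .
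\end{equation}
The pair $(Z,R)$ is a symplectic basis of the $\omega$-orthogonal of $\cD$
in $T$, so
\begin{equation}\label{qsplit}
 Q_{\cD}(\zeta)=Q_T(\zeta)-\Im\bigl(\overline{\zeta(Z)}\,\zeta(R)\bigr).
\end{equation}

\emph{Step 1: orientation of the binding.} Let $Z'$ be the Liouville field
of $V'_t$. Along $B_t$, Proposition~\ref{radial} gives
$dg(Z)=dg(Z-Z')=o(r)\|dg\|$ and $|dg(R)|\le C\|dg\|/r$. By \eqref{qpos} and
\eqref{qsplit}, for small $r$,
\begin{equation}\label{binding}
 Q_{\cD}(dg)>0\qquad\text{along }B_t .
\end{equation}
Thus $dg$ maps the symplectic normal plane of $B_t$ to $\co$ preserving
orientation. This is the orientation condition on the binding.

\emph{Step 2: an inequality off the binding.} Put
$\gamma=\log\rho/\log|g|>0$ and $\zeta=\gamma\,dg/g$. We claim that near the
origin, uniformly in $t$,
\begin{equation}\label{key}
 d\theta(R)+\gamma\,Q_{\cD}(dg/g)>0\qquad\text{where }g\ne0 .
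\end{equation}
By \eqref{qsplit}, $\gamma$ times the left side equals
\[
 Q_T(\zeta)+\Im\bigl((1-\overline{\zeta(Z)})\,\zeta(R)\bigr).
\]
The set where \eqref{key} fails is definable. In view of \eqref{qpos} and
$|R|\le C/s$, it suffices to prove that along every arc in $\{g\ne0\}$
\begin{equation}\label{arcclaim}
 \zeta\ne0\qquad\text{and}\qquad 1-\zeta(Z)=o(s\|\zeta\|).
\end{equation}
Take $v$ from Lemma~\ref{arcs}, using the vector $\xi$ of
Lemma~\ref{deform}(3). Then $2Z=v+o(s)$ and $dg(v)=sg'$, where $g'$ is the
total derivative of $g$ along the arc. Since $|g|\le Cs$, the limit
$\ell=\lim\log|g|/\log s$ lies in $[1,\infty]$.

Suppose that $\ell<\infty$. The function $s(\log|g|)'$ has a limit, which is
$\ell$ by l'H\^opital's rule. Also $s(g/|g|)'\to0$ by \eqref{hardy}. Hence
$sg'/g\to\ell$. Since $\gamma\to2/\ell$, we get $\zeta(v)\to2$. Thus
$s\|\zeta\|\ge1$ for small $s$, and \eqref{arcclaim} follows.

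Suppose that $\ell=\infty$. Then $g$ vanishes faster than every power of
$s$. So does $g'$, by l'H\^opital's rule and the existence of limits. By
\eqref{rank} for $(F,f)$, the real analytic function
\[
 |F(w)|^2+|f(w)|^2+\sum\bigl|\text{maximal minors of }
 d(F,f)_w\Delta(w)\bigr|^2
\]
has no small nonzero zero. It is therefore bounded below by a power of
$|w|$. Along the arc, Lemma~\ref{deform}(1) shows that some minor is bounded
below by a power of $s$. Cramer's rule and Lemma~\ref{deform}(4) then give a
vector in $T$, of norm at most $s^{-M}$ for some $M$, on which $dg$ equals
$1$. So $\|dg\|\ge s^M$. Since $\gamma\ge|g|^{1/2}$ for small $s$,
\[
 s\|\zeta\|\ge s^{M+1}|g|^{-1/2}\to\infty,\qquad
 \frac{|\zeta(v)|}{s\|\zeta\|}=\frac{|g'|}{\|dg\|}\to0 .
\]
Again \eqref{arcclaim} follows. This proves \eqref{key}. In particular
$d\theta\ne0$ on $K_{t,r}\setminus B_t$, so $\theta$ defines an open book.

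\emph{Step 3: the adapted form.} Fix a small $r$; constants may now depend
on it. For a function $\phi$ on $K_{t,r}$, define $W_\phi\in\cD$ by
$\iota_{W_\phi}\omega=d\phi$ on $\cD$. The Reeb field of $e^\phi\alpha$ is
$R_\phi=e^{-\phi}(R+W_\phi)$. If
\[
 \phi=\lambda-\int_0^{|g|}\tilde\gamma(y)\,\frac{dy}y ,
\]
the second description of $Q_{\cD}$ gives
\begin{equation}\label{reeb}
 e^\phi\,d\theta(R_\phi)
 =d\theta(R+W_\lambda)+\tilde\gamma(|g|)\,Q_{\cD}(dg)/|g|^2 .
\end{equation}

Let $R'$ be the Reeb field of $B_t$. The covector $\iota_{R'-R}\omega$
vanishes on $TB_t$. So there is a function $\lambda_0$ on $K_{t,r}$, smooth
in $t$, which vanishes on $B_t$ and has this differential there. Then
$R+W_{\lambda_0}=R'$ along $B_t$. Hence $dg(R+W_{\lambda_0})=O(|g|)$, and
$d\theta(R+W_{\lambda_0})$ is bounded.

Put $\lambda=\chi(|g|/\delta)\lambda_0$, where $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. Since $|\lambda_0|\le C|g|$, the differential
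$d\lambda$ is bounded independently of $\delta$. Together with
\eqref{binding}, this gives a constant $C_2$ such that, for small $\delta$,
\[
 d\theta(R+W_\lambda)\ge-C_2/\delta,\qquad Q_{\cD}(dg)\ge1/C_2
 \qquad\text{where }0<|g|\le2\delta .
\]
For small $\delta$ we also have $\log r^2/\log y>C_2^2y^2/\delta$ on
$(0,2\delta]$. Choose a smooth $\tilde\gamma$ that is a constant multiple of
$y^2$ near $0$, exceeds $C_2^2y^2/\delta$ on $(0,2\delta]$, and equals
$\log r^2/\log y$ for $2\delta\le y<1$. Then $\phi$ is smooth. The
expression \eqref{reeb} is positive for $0<|g|\le2\delta$ by these choices,
and for $|g|\ge2\delta$ by \eqref{key}. Thus $e^\phi\alpha$ is adapted for
every $t$.
\end{proof}

\section{The standard form and the limits of rigidity}

In this section $c_j=1$ for all $j$.

\subsection{Round Hamm links}

Consider the linear Hamm deformation of \cite{RS},
\[
 G_t=\Lambda\bigl(z_j^{a_j}(t+(1-t)|z_j|^{2b_j})\bigr)_j .
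\]
For each $r>0$ its links form a smooth compact family
\cite[Section 2.3]{RS}. Let $Z_t$ be the Liouville field of $V_{G_t}$. A
round link is contact exactly when $d\rho(Z_t)$ has no zero on it. Rabelo
and Seade ask whether $d\rho(Z_t)>0$, at least near the origin.

\begin{Cor}\label{answer}
For each fixed $t\in[0,1]$ and arbitrary exponents,
$d\rho(Z_t)=(1+o(1))\rho$ at the origin. The standard form is contact on all
sufficiently small round links of $G_t$, and these links have the canonical
contact type of $G_1$.
\end{Cor}

\begin{proof}
For fixed $t$, the mixed ICIS $G_t$ is the pullback of $\Lambda$ by a
positive diagonal map with winding numbers $a_j$. Apply
Propositions~\ref{pullback} and~\ref{radial}, and Theorem~\ref{main}.
\end{proof}

To see that neither qualification can be removed, let $k=1$. Write
$G_t=\sum w_j$, where $w_j$ is the term depending on $z_j$, and put
$e_j=\partial\log|w_j|/\partial\log|z_j|$. We claim that on the zero fiber
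\begin{equation}\label{formula}
 d\rho(Z_t)=\rho-\frac1\Sigma\,
 \Re\Bigl(\sum_je_jw_j\cdot\sum_ja_j\bar w_j\Bigr),\qquad
 \Sigma=\sum_j\frac{a_je_j|w_j|^2}{|z_j|^2},
\end{equation}
where the sums run over the nonzero coordinates. Indeed, the
$\omega$-orthogonal of the fiber consists of the vectors $\nu(\beta)$,
$\beta\in\co$, with components
\[
 \nu_j(\beta)=\frac{z_j}{|z_j|^2}
 \bigl(a_j\Re(\beta\bar w_j)+\imu e_j\Im(\beta\bar w_j)\bigr),
\]
because $\iota_{\nu(\beta)}\omega=4\Im(\bar\beta\,dG_t)$. We have
$dG_t(\nu(\beta))=\beta\Sigma$ and $dG_t(z)=\sum e_jw_j$. Hence
$2Z_t=z-\nu(\beta)$ with $\beta=\sum e_jw_j/\Sigma$, which gives
\eqref{formula}.

\begin{Exam}\label{exradius}
Let $G=z_1^2|z_1|^{98}+z_2^{12}-2z_3^2$. At its zero $(1,1,1)$, formula
\eqref{formula} gives
\[
 d\rho(Z)=3-\frac{108\cdot10}{360}=0 .
\]
So the link of radius $\sqrt3$ is not contact.

At the zeros with $z_3=0$, which accumulate at the origin, the formula gives
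$d\rho(Z)=\rho+880|w_1|^2/\Sigma>\rho$. On a complex submanifold, $Z$ is the
orthogonal projection of $z/2$, so $d\rho(Z)\le\rho$. A diffeomorphism
preserving $\alpha$ and $\rho$ preserves $d\rho(Z)$. Hence no identification
of the germ $V_G$ with a complex germ preserves both the standard form and
the radius.
\end{Exam}

\begin{Exam}\label{exuniform}
Let $\abf=(2,202,2)$, $\mathbf b=(100,0,101)$ and $\Lambda=(4,1,-9)$. For
small $s>0$ and $t=s^{200}$, there is a zero $(s,s,z_3)$ of $G_t$ with
$z_3>0$ and $z_3/s\to1$. As $s\to0$,
\[
 s^{-202}(w_1,w_2,w_3)\to(8,1,-9),\qquad (e_1,e_2,e_3)\to(102,202,2).
\]
By \eqref{formula},
\[
 s^{-2}d\rho(Z_t)\longrightarrow3-\frac{1000\cdot200}{54184}<0 .
\]
Thus, for every small $r$, the minimum of $d\rho(Z_t)$ on the link of radius
$r$ is negative for some $t$. It is continuous in $t$ and positive for
$t=1$. So at every small radius some link of the linear deformation is not
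contact.
\end{Exam}

\subsection{The positivity hypothesis}

\begin{Exam}\label{exdegenerate}
It is not enough that each $h_j$ itself have positive Jacobian on $\co^*$.
Put $\eta=x-y^2$ and
\[
 \varphi(x+\imu y)=\eta+\imu y(12\eta^2+5\eta y^2+y^4).
\]
The Jacobian of $\varphi$ is $12\eta^2+15\eta y^2+5y^4$, which is positive
off the origin. Let $G=\varphi(z_1)+\varphi(z_2)+z_3^2$. The Poisson bracket
of $\Re G$ and $\Im G$ is a nonzero constant times the sum of the three
Jacobians. So $G$ is a mixed ICIS with symplectic zero fiber. Where
$\eta=0$,
\[
 d(\Im\varphi)=5y^3(dx-y\,dy),\qquad 2(x\,dy-y\,dx)=-2y(dx-y\,dy).
\]
At the zero $(s^2+\imu s,s^2-\imu s,0)$ of $G$ we therefore have
$d(\Im G)=-\frac52s^2\alpha$. Hence $\alpha|_{V_G}$ has zeros accumulating
at the origin, and conclusions (1) and (2) of Theorem~\ref{main} both fail.
\end{Exam}

\begin{Exam}\label{exovertwisted}
One cannot allow a factor with negative Jacobian, even when the links are
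contact. Let $G=z_1z_2-\bar z_3^{\,3}$. On $V_G$ we have
$|z_1|^2+|z_2|^2\ge2|z_3|^3$, so $\|\bar\partial G\|=o(\|\partial G\|)$.
Thus (M1) holds near the origin, and the small links $K$ are contact by
Proposition~\ref{radial}.

The points of $K$ with nonnegative real coordinates form a Legendrian arc
from $(r,0,0)$ to $(0,r,0)$. The circle action
$(z_1,e^{-3\imu\theta}z_2,e^{\imu\theta}z_3)$ preserves $K$. Rotating the
arc, without its second endpoint, sweeps out the smooth open disk
$K\cap\{z_1>0\}$. On the generator of the action, $\alpha$ takes the value
$2(|z_3|^2-3|z_2|^2)$. Along the interior of the arc, this is positive near
the first endpoint and negative near the second. The orbit through its first
interior zero bounds a disk that is tangent to $\ker\alpha$ along its
boundary. So $K$ is overtwisted. Canonical contact links are fillable, hence
tight \cite{CNP,Geiges}, and $K$ is not contactomorphic to any of them.
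\end{Exam}

The obstruction in Example~\ref{exdegenerate} involves the primitive
$\alpha$. Our arguments do not decide whether it persists for the symplectic
form alone.

\begin{Qst}
Suppose that each real analytic germ $h_j$ has positive Jacobian off the
origin and local degree $a_j$, and that $F\circ h$ is a mixed ICIS with
symplectic zero fiber. Are the germs $V_{F\circ h}$ and $V_{F_{\abf}}$
symplectomorphic?
\end{Qst}

\end{document}
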